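\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Online Vector Scheduling on Related Machines\\ for Every $\ell_q$-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online {\em vector scheduling} on related machines, $d$-dimensional jobs arrive one by one and are placed on machines of different speeds. The cost is the largest, over the $d$ dimensions, of the $\ell_q$-norm of the machine loads. Im, Kell, Panigrahi, and Shadloo (STOC 2018) gave an $O(\log^3 d/\log\log d)$-competitive algorithm. The best known lower bound, $\Omega((\log d/\log\log d)^{1-1/q})$, comes from identical machines. We determine the optimal competitive ratio, up to absolute constants, for all $q$ and $d$.
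\begin{itemize}
\item {\em Norms away from $\ell_1$.} The ratio is $\Theta(\log d/\log\log d)$ for each fixed $q>1$, and uniformly over $2\le q\le\infty$. So for each fixed finite $q>1$, related machines are strictly harder than identical ones.
\item {\em Norms near $\ell_1$.} As $q$ decreases to $1$, the ratio first rises to $\Theta(\log d)$, which it reaches at $q-1\approx 1/\log\log d$. It later falls as $\Theta(d^{(q-1)/(2q)})$.
\end{itemize}
The algorithms are deterministic. The lower bounds hold for randomized algorithms against an oblivious adversary.
\end{abstract}

\section{Introduction}

Online load balancing goes back to Graham~\cite{Graham}. On {\em related} machines, a job's processing time is its size divided by the speed of its machine. For scalar jobs in this model, constant competitive ratios are known for the makespan~\cite{AAFPW,BCK} and, by the work of Im, Kell, Panigrahi, and Shadloo~\cite{IKPS}, for every $\ell_q$-norm of the loads.

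Less is known when each job needs $d$ resources. Suppose that speeds are {\em homogeneous}, meaning that a machine has the same speed in all dimensions. For the makespan, the optimal ratio is then $\Theta(\log d/\log\log d)$~\cite{IKPS}. For arbitrary $q$, the most general algorithm of~\cite[Theorem 3]{IKPS} loses a factor of $O(\log^2 d)$ in a fractional step and $O(\log d/\log\log d)$ in rounding. For small $q$, it is better to ignore the structure of the speeds and run the $O(q+\log d)$-competitive algorithm for unrelated machines of Im, Kell, Kulkarni, and Panigrahi~\cite{IKKP}. The latter paper also gives the tight bound for identical machines. To our knowledge, the best bounds for related machines have therefore remained
\[
\Omega\left(\Big(\frac{\log d}{\log\log d}\Big)^{1-1/q}\right)
\qquad\text{and}\qquad
O\left(\min\Big\{q+\log d,\ \frac{\log^3 d}{\log\log d}\Big\}\right).
\]
We close this gap for every $q$. Neither bound is tight in general.

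As in~\cite{IKPS}, we first send a job to a group of machines and then choose a machine within the group. The first choice balances two costs. Fast groups have little total capacity, so using them raises a {\em load-dependent} cost. Slow groups make individual jobs long, so using them raises a {\em job-dependent} cost. Our first ingredient is an uneven trade-off: the load-dependent cost can be divided by $\lambda$ if the $q$th power of the job-dependent cost is multiplied by $e^\lambda$. Our second ingredient is a rounding algorithm whose dependence on $d$ is additive, so that the logarithmic losses of the two steps do not multiply. The lower bounds use one fast machine and many identical slow ones.

\medskip\noindent{\bf Preliminaries and Results.}
There are $m$ machines with known speeds $s_1\ge\dots\ge s_m>0$. Job $j$ has a nonnegative size vector $\langle p_j(1),\dots,p_j(d)\rangle$ and must be placed irrevocably on one machine when it arrives. On machine $i$, it adds $p_j(k)/s_i$ to the load $\Lambda_i(k)$ in each dimension $k$. The cost of a schedule is
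\[
\max_{k\in[d]}\|\Lambda(k)\|_q ,
\]
and $\opt$ is the least cost of an offline schedule. For $q=1$ it is optimal to use only the fastest machine, so let $q>1$. Throughout, we write
\[
L=\ln d,\qquad \gamma=\frac q{q-1},\qquad
\Gamma=\max\{\gamma,\ L-2\gamma\ln L\},\qquad w=\ln\Big(e+\frac L\Gamma\Big),
\]
with $\gamma=1$ when $q=\infty$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $1<q\le\infty$, and put
\[
\rho=\min\Big\{\frac{\gamma L}{\ln L},\ \frac Lw,\ d^{1/(2\gamma)}\Big\}.
\]
The following hold, with absolute constants, for online $\ell_q$-norm vector scheduling on related machines with homogeneous speeds.
\begin{enumerate}
\item (Sections~\ref{sec:smooth}--\ref{sec:upper}) There is a deterministic $O(\rho)$-competitive algorithm.
\item (Section~\ref{sec:lower}) Every randomized algorithm has competitive ratio $\Omega(\rho)$ against an oblivious adversary, even if all machines but one have the same speed.
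\end{enumerate}
\end{theorem}

For large $d$, the formula simplifies as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Range of $\gamma=q/(q-1)$ & Optimal ratio\\ \hline
$1\le\gamma\le\ln L$ \quad(includes all $q\ge2$) & $\Theta(\gamma\log d/\log\log d)$\\
$\ln L\le\gamma\le L/(3\ln L)$ & $\Theta(\log d)$\\
$\gamma\ge L/\ln L$ & $\Theta(d^{1/(2\gamma)})$
\end{tabular}
\end{center}
Indeed, in the first two rows $w\le2$ and $d^{1/(2\gamma)}\ge L$. In the last row $d^{1/(2\gamma)}\le\sqrt L$, and we always have
\begin{equation}\label{eq:w}
\Gamma\ge\frac L{1+2\ln L}\qquad\text{and hence}\qquad 1\le w\le\ln(4+2\ln L).
\end{equation}
So $w$ matters only in the transition between the last two rows. By adding empty dimensions, Theorem~\ref{thm:main} also gives the constant ratio of~\cite{IKPS} for scalar jobs. We do not optimize constants.

\medskip\noindent{\bf Related Work.}
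Chekuri and Khanna~\cite{CK} studied offline vector scheduling. For the online makespan on identical machines, the $O(\log d)$ bounds of~\cite{ACKS,MRT} were sharpened to $\Theta(\log d/\log\log d)$ in~\cite{IKKP}. Azar, Cohen, and Panigrahi~\cite{ACP} extended the lower bound to randomized algorithms. Thus the case $q=\infty$ of Theorem~\ref{thm:main} was known. Speeds that vary with the dimension lead to the bounds for unrelated machines~\cite{IKPS}, and we do not consider them.

For scalar jobs on related machines, Chen and Xiao~\cite{CX} recently improved the constants for the makespan. Chen, Im, and Sirri~\cite{CIS} gave an $O(\sqrt{\log m})$ upper bound and a superconstant lower bound for general symmetric norms. The general frameworks for online norm minimization~\cite{KMS23,KMS24,KMPS} cover unrelated machines, so their ratios must grow with $q$ or $m$.

\medskip\noindent{\bf Roadmap.}
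Section~\ref{sec:smooth} forms the machine groups. Section~\ref{sec:groups} assigns jobs to groups, and Section~\ref{sec:round} assigns them to machines. Section~\ref{sec:upper} combines these steps, and Section~\ref{sec:lower} proves the lower bounds.

\section{Machine Smoothing}\label{sec:smooth}

We start with some standard reductions. We assume that $d$ exceeds a large absolute constant. For smaller $d$ we have $\rho=\Theta(1)$, so the lower bound is trivial and the upper bound follows by adding empty dimensions. In the algorithms we take $q<\infty$, since $q=\infty$ can be replaced by $\max\{L,\ln m\}$ at a loss of a factor $e$. We discard all-zero jobs and scale the speeds so that $s_1=1$.

It suffices to give an algorithm with cost at most $C\rho$ under the promise $\opt\le1$. To remove the promise, keep a guess $U$, initially the largest coordinate of the first job, and run the algorithm on the sizes divided by $U$. Suppose that the next job has a coordinate above $U$, or would raise the cost of the current run above $C\rho U$. Then $\opt>U$, so we double $U$ and start a new run from that job. The last guess is at most $2\,\opt$. By the triangle inequality, the total cost is at most $4C\rho\cdot\opt$. {\em We assume $\opt\le1$ through Section~\ref{sec:upper}.}

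We use a variant of the smoothing of~\cite{IKPS}. The machines will be replaced by groups $0,\dots,h$ of virtual machines. Group $l$ has $M_l$ machines of speed $\sigma_l$, where $1=\sigma_0\ge\dots\ge\sigma_h$. A {\em group assignment} $g$ maps jobs to $\{0,\dots,h\}$.

\begin{definition}
For a group assignment $g$, let
\[
V_l(k)=\sum_{j:\,g(j)=l}p_j(k)\qquad\text{and}\qquad u_l(k)=2^{-l}\sum_{l'\le l}V_{l'}(k).
\]
The {\em load-dependent} and {\em job-dependent} costs of $g$ in dimension $k$ are
\[
N_k(g)=\Big(\sum_{l=0}^h u_l(k)^q\Big)^{1/q}\qquad\text{and}\qquad
P_k(g)=\Big(\sum_j\big(p_j(k)/\sigma_{g(j)}\big)^q\Big)^{1/q}.
\]
We write $N(g)=\max_kN_k(g)$ and $P(g)=\max_kP_k(g)$.
\end{definition}

The array $u$ is a sum of nonnegative contributions, one for each job. Raising $g(j)$ can only lower $u$, and can only raise $P_k$. In particular,
\begin{equation}\label{eq:min}
N(\min\{g,g'\})\le N(g)+N(g').
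\end{equation}
Since $u_l=\sum_{l'\le l}2^{l'-l}\cdot2^{-l'}V_{l'}$, the triangle inequality gives
\begin{equation}\label{eq:hardy}
\big\|(2^{-l}V_l(k))_l\big\|_q\le N_k(g)\le2\big\|(2^{-l}V_l(k))_l\big\|_q .
\end{equation}

\begin{lemma}\label{lem:smooth}
From the speeds alone, one can construct groups with the following properties.
\begin{enumerate}
\item[(a)] $M_l^{1/\gamma}\sigma_l\ge2^l$ for all $l$.
\item[(b)] There is a fixed map from virtual to real machines that at most doubles the cost of any schedule.
\item[(c)] If $\opt\le1$, some group assignment $g^*$ has $P(g^*)\le1$ and $N(g^*)\le8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scan the machines from fastest to slowest. For $l=0,1,\dots$, let $B_l$ be the shortest next block whose speed vector satisfies $\|s_{B_l}\|_\gamma\ge2^l$. Thus $B_0=\{1\}$. Let $B_h$ be the last complete block, and let $B_{h+1}$ hold any remaining machines. By minimality, $\|s_{B_l}\|_\gamma\le2^l+1$ for all $l\le h+1$.

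For $l\le h$, let $\sigma_l$ be the least speed in $B_l$. Each machine $i\in B_l$ hosts $n_i=\lceil(s_i/\sigma_l)^\gamma\rceil\le2(s_i/\sigma_l)^\gamma$ virtual machines of group $l$. This gives (a). If these virtual machines have load vector $x$ in some dimension, then $i$ has load
$(\sigma_l/s_i)\|x\|_1\le(\sigma_l/s_i)n_i^{1/\gamma}\|x\|_q\le2\|x\|_q$. This gives (b).

For (c), let $E_0=B_0\cup B_1$ and $E_l=B_{l+1}$ for $1\le l\le h$. Fix an optimal schedule, with loads $\Lambda^*$, and set $g^*(j)=l$ if it places $j$ in $E_l$. No machine of $E_l$ is faster than $\sigma_l$, so $P_k(g^*)\le\|\Lambda^*(k)\|_q\le1$. Also $\|s_{E_l}\|_\gamma\le4\cdot2^l$, so H\"older's inequality gives $2^{-l}V_l(k)\le4\|\Lambda^*_{E_l}(k)\|_q$. Now apply~\eqref{eq:hardy}.
\end{proof}

From now on we schedule on the virtual machines, and we fix $g^*$. Let $\mu_l(k)=V_l(k)/(M_l\sigma_l)$ be the average load of group $l$ under an assignment $g$. By (a) and~\eqref{eq:hardy},
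\begin{equation}\label{eq:mean}
\sum_lM_l\,\mu_l(k)^q\le N_k(g)^q .
\end{equation}
Let $f(j)$ be the largest $l$ with $\max_kp_j(k)\le\sigma_l$. This is the slowest group on which job $j$ adds load at most $1$ in every dimension. Since $P(g^*)\le1$,
\begin{equation}\label{eq:f}
f\ge g^*\qquad\text{and hence}\qquad N(f)\le8 .
\end{equation}

\section{Vector Scheduling: Assigning Jobs to Groups}\label{sec:groups}

\subsection{Trading Off the Two Costs}

\begin{lemma}\label{lem:trade}
Let $\lambda>0$, $\epsilon=e^{-\lambda}/8$, and $r=\max\{q,L\}$. A deterministic online algorithm finds a group assignment $g\le f$ with
\[
N(g)\le44\Big(1+\frac r\lambda\Big)\qquad\text{and}\qquad\sum_k\exp\big(\epsilon P_k(g)^q\big)\le4d .
\]
In particular, $P(g)^q\le16e^\lambda L$.
\end{lemma}

The comparison of two marginal costs and the red--blue analysis below follow the scalar algorithm of~\cite{IKPS}. The telescoping step is standard for greedy algorithms~\cite{AAGKKV,IKKP,KMS24}. The uneven weighting was suggested by the posterior viewpoint of~\cite{KMPS}: a job should be kept off a slow group only if the optimum is very unlikely to go that slow.

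\medskip\noindent{\bf Algorithm.}
Let $Q=44(1+r/\lambda)$, and define the norm $\|u\|=(\sum_k\|u(k)\|_q^r)^{1/r}$. We track two potentials of the current assignment,
\[
F(u)=\big(\|u\|/Q\big)^r\qquad\text{and}\qquad H=\frac1d\sum_k\exp(\epsilon P_k^q).
\]
When job $j$ arrives, let $\alpha_{j,l}$ and $\beta_{j,l}$ be the increases in $F$ and $H$ if $j$ is sent to group $l$. Then $\alpha_{j,l}$ is nonincreasing in $l$, and $\beta_{j,l}$ is nondecreasing in $l$. Let $g(j)$ be the least $l<f(j)$ with $\alpha_{j,l}\le\beta_{j,l+1}$. If there is none, let $g(j)=f(j)$.

\begin{proof}[Proof of Lemma~\ref{lem:trade}]
Let $u$ and $H$ denote the final values, and let $u^*$ be the array of $g^*$. Then $\|u^*\|\le8d^{1/r}\le22$. Put $x=\|u+u^*\|$ and $\Phi=(x/Q)^r$.

The partial derivatives of $F$ are $rQ^{-r}\|u(k)\|_q^{r-q}u_l(k)^{q-1}$. On nonnegative arrays, they are nondecreasing in every coordinate. So the increase in $F$ caused by a job can only grow when the starting array grows. Adding the contributions to $u^*$ one at a time on top of $u$, we obtain
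\begin{equation}\label{eq:alpha}
\sum_j\alpha_{j,g^*(j)}\le F(u+u^*)-F(u)\le\Phi .
\end{equation}
Since $e^t-1\le2t$ on $[0,1]$ and $P(g^*)\le1$, we also have
\begin{equation}\label{eq:beta}
\sum_j\beta_{j,g^*(j)}\le\frac1d\sum_k\exp\big(\epsilon P_k(g)^q\big)\cdot2\epsilon P_k(g^*)^q\le2\epsilon H .
\end{equation}

We first bound $H$. If $g(j)\le g^*(j)$, then $\beta_{j,g(j)}\le\beta_{j,g^*(j)}$. If $g(j)>g^*(j)$, then the algorithm rejected group $g(j)-1$, so $\beta_{j,g(j)}<\alpha_{j,g(j)-1}\le\alpha_{j,g^*(j)}$. Summing over $j$ and using~\eqref{eq:alpha} and~\eqref{eq:beta} gives $H-1\le\Phi+2\epsilon H$. Hence
\begin{equation}\label{eq:H}
H\le2(1+\Phi).
\end{equation}

Call job $j$ {\em red} if $g(j)<g^*(j)$, and {\em blue} otherwise. Write $u=u^{\rm red}+u^{\rm blue}$ accordingly. We have $u^{\rm blue}\le u^*$ coordinatewise, so $x\le\|u^{\rm red}\|+44$. A red job has $g(j)<f(j)$, and therefore $\alpha_{j,g(j)}\le\beta_{j,g(j)+1}\le\beta_{j,g^*(j)}$. Deleting the blue jobs can only reduce the increases in $F$ caused by the red jobs. Thus
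\[
F(u^{\rm red})\le\sum_{j\text{ red}}\alpha_{j,g(j)}\le2\epsilon H\le4\epsilon(1+\Phi).
\]

Suppose that $x>Q$. Then $\Phi>1$, so $F(u^{\rm red})\le e^{-\lambda}\Phi$. This means that $\|u^{\rm red}\|\le e^{-\lambda/r}x\le\frac r{r+\lambda}x$. It follows that $x\le\frac r{r+\lambda}x+44$, which is $x\le Q$, a contradiction. Therefore $N(g)\le x\le Q$ and $\Phi\le1$, and~\eqref{eq:H} gives $H\le4$.
\end{proof}

\subsection{Norms Near $\ell_1$}

When $q$ is close to $1$, it is cheap to protect a small set of dimensions by moving their large jobs to faster groups. We decide how far to move a job by counting the earlier jobs of the same size. Chen, Im, and Sirri~\cite{CIS} use such a count in their eligibility rule for scalar jobs. The padding of small coordinates in the proof is similar to a step in~\cite{IKPS}.

\begin{lemma}\label{lem:cap}
Let $\gamma\ge\ln L$ and $R\ge1$. One can compute, deterministically and online, group assignments $c_1,\dots,c_d$ with the following properties.
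\begin{enumerate}
\item[(a)] $P_k(c_k)=O(R)$ for every $k$.
\item[(b)] For every $D\subseteq[d]$, the assignment $c_D=\min_{k\in D}c_k$ has $N(c_D)=O(1+|D|^{1/\gamma}/R)$. Here $c_\emptyset\equiv h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $p_j(k)$ by $p_j(k)+\frac1d\sum_{k'}p_j(k')$, rounded up to an integer power of two. Sizes only increase, so it suffices to prove the bounds for the new sizes. For these, the triangle inequality gives $P(g^*)\le4$ and $N(g^*)\le32$. Any two coordinates of a job are now within a factor of $2(d+1)$.

Let $n_j(k)$ be the number of jobs, up to and including $j$, whose size in dimension $k$ equals $p_j(k)$. Let $c_k(j)$ be the least $l<h$ such that
\begin{equation}\label{eq:test}
R\,n_j(k)^{1/\gamma}\le2^l/\sigma_{l+1}.
\end{equation}
If there is none, let $c_k(j)=h$.

(a) Fix $k$ and omit it from the sizes and counts. Among the jobs of each size, permute the values of $g^*$ so that they are nondecreasing in order of arrival. Call the result $g'$, and let $u$ be its array in dimension $k$. The permutation changes neither $P_k$ nor $N_k$.

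The jobs with $c_k(j)\le g'(j)$ contribute at most $4^q$ to $P_k(c_k)^q$. Consider a job with $c=c_k(j)>g'(j)=l$. Since~\eqref{eq:test} fails at $c-1\ge l$, we have $1/\sigma_c\le Rn_j^{1/\gamma}2^{-l}$. By the choice of $g'$, we also have $p_jn_j\le2^lu_l$. As $q/\gamma=q-1$,
\[
\Big(\frac{p_j}{\sigma_c}\Big)^q\le R^q\,\frac{p_j}{2^l}\Big(\frac{p_jn_j}{2^l}\Big)^{q-1}\le R^q\,\frac{p_j}{2^l}\,u_l^{q-1}.
\]
All such jobs together contribute at most $R^q\sum_lu_l^q\le(32R)^q$.

(b) Fix any dimension $k'$. The jobs with $c_D(j)\ge g^*(j)$ have load-dependent cost at most $32$. The other jobs form the sets $S_l=\{j:c_D(j)=l<g^*(j)\}$ for $l<h$. Consider a nonempty $S_l$, and let $v=(p_j(k'))_{j\in S_l}$.

Each $j\in S_l$ satisfies~\eqref{eq:test} for some $k\in D$. Given $p_j(k')$ and $k$, there are $O(L)$ possible values of $p_j(k)$. So each value occurs in $v$ at most
\[
n=O(L)\cdot|D|\cdot\Big(\frac{2^l}{R\sigma_{l+1}}\Big)^\gamma
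\]
times. Put $t=n^{-1/q}\|v\|_q$. The entries of $v$ are powers of two, so those that are at most $t$ sum to at most $2nt$. The others sum to at most $t^{1-q}\|v\|_q^q=nt$. Hence $\|v\|_1\le3n^{1/\gamma}\|v\|_q$. Since $L^{1/\gamma}\le e$, and $\sigma_{l+1}\ge\sigma_{g^*(j)}$ for $j\in S_l$, this gives
\[
2^{-l}\sum_{j\in S_l}p_j(k')\le O\Big(\frac{|D|^{1/\gamma}}R\Big)\Big(\sum_{j\in S_l}\big(p_j(k')/\sigma_{g^*(j)}\big)^q\Big)^{1/q}.
\]
Take the $\ell_q$-norm over $l$, and use $P(g^*)\le4$ and~\eqref{eq:hardy}.
\end{proof}

\section{Vector Scheduling: Rounding}\label{sec:round}

In this section each job arrives together with its group $g(j)$, and we must pick a machine in that group. Write $y_j(k)=p_j(k)/\sigma_{g(j)}$ for the load that job $j$ adds.

\subsection{Rounding with Additive Loss}

\begin{lemma}\label{lem:round}
Suppose that positive numbers $\theta,\delta,P$ are given in advance, that $y_j(k)\le\delta$ for all $j$ and $k$, and that $P(g)\le P$. Then a deterministic online algorithm finds a schedule of cost at most
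\[
2e^{2\theta/\gamma}N(g)+\Big(3+\frac q\theta\Big)P+\frac{\delta L}\theta .
\]
\end{lemma}

\noindent{\bf Rounding Algorithm.}
The bound is homogeneous, so scale the sizes to make $\delta=1$. Put $\chi=e^{2\theta}$ and $\kappa=1+q/\theta$. A machine is {\em crowded} in dimension $k$ if its load there exceeds $\chi$ times the current average load of its group. In each dimension, at most a $1/\chi$ fraction of each group is crowded.

For each dimension $k$ we keep a vector $X(k)$, indexed by the machines and initially zero. Placing job $j$ on machine $i$ of group $l$ changes it in two steps.
\begin{enumerate}
\item Subtract $\chi y_j(k)/M_l$ from the entry of every machine in group $l$.
\item If $i$ was crowded in dimension $k$ just before $j$ arrived, add $y_j(k)$ to the entry of $i$.
\end{enumerate}
Writing $t^+=\max\{t,0\}$, define
\[
Z(X)=\Big((\kappa P)^q+\sum_i(X_i^+)^q\Big)^{1/q},\qquad
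\Psi=\sum_k\exp\Big(\theta Z(X(k))-\theta P^{1-q}\sum_{j\text{ placed}}y_j(k)^q\Big).
\]
The algorithm picks the machine of group $g(j)$ that minimizes the new value of $\Psi$.

\medskip\noindent{\bf Analysis.}
The potential $\Psi$ is a pessimistic estimator in the sense of Raghavan~\cite{Raghavan}.

\begin{lemma}\label{lem:psi}
The value of $\Psi$ never increases.
\end{lemma}
\begin{proof}
It suffices to show that no term of $\Psi$ increases in expectation when $i$ is uniform in the group. Fix a dimension, and write $y=y_j(k)$. Let $X$ be the vector before step~1, let $X'$ be the vector after step~1, and put $Z'=Z(X')$. The function $Z$ is convex and differentiable, with $\partial_iZ=(X_i^+/Z)^{q-1}\in[0,1]$. Let $\xi=y\,\E_i[\partial_iZ(X')]$. By convexity,
\begin{equation}\label{eq:drop}
Z'\le Z(X)-\chi\xi .
\end{equation}

Let $\Delta_i\in[0,1]$ be the increase of $Z$ in step~2. It is zero unless $i$ is crowded. If $i$ is crowded, then
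\[
\Delta_i\le y\Big(\frac{(X'_i+y)^+}{Z'}\Big)^{q-1}.
\]
If $X_i'\ge qy/\theta$, then $X_i'+y\le(1+\theta/q)X_i'$, and this bound is at most $e^\theta y\,\partial_iZ(X')$. Otherwise $(X_i'+y)^+\le\kappa y$, and since $Z'\ge\kappa P$, the bound is at most $y^qP^{1-q}$. Hence
\[
\E[\Delta_i]\le e^\theta\xi+\chi^{-1}y^qP^{1-q}.
\]
For $t\in[0,1]$ we have $e^{\theta t}\le1+\theta e^\theta t$. Therefore
\[
\E[e^{\theta\Delta_i}]\le\exp\big(\theta e^\theta\,\E[\Delta_i]\big)\le\exp\big(\theta\chi\xi+\theta y^qP^{1-q}\big).
\]
With~\eqref{eq:drop}, this gives $\E[\exp(\theta(Z'+\Delta_i)-\theta y^qP^{1-q})]\le\exp(\theta Z(X))$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Initially $\Psi=de^{\theta\kappa P}$. Fix a dimension and omit it from the notation. By Lemma~\ref{lem:psi} and $\sum_jy_j^q\le P^q$, the final vector $X$ satisfies
\[
\|X^+\|_q\le Z(X)\le(\kappa+1)P+L/\theta .
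\]

Consider machine $i$ in group $l$, and let $\mu_l$ be the final average load of the group. Let $\hat y_i$ be the largest load of a single job on $i$, or $0$ if there is none. Then $\|\hat y\|_q\le P$. The jobs placed on $i$ while it was crowded have total load $X_i+\chi\mu_l$. The other jobs on $i$ have total load at most $\chi\mu_l+\hat y_i$, because $i$ had load at most $\chi\mu_l$ just before the last of them. Thus
\[
\Lambda_i\le\min\{\Lambda_i,2\chi\mu_l\}+\hat y_i+X_i^+ .
\]
Within group $l$,
\[
\sum_i\min\{\Lambda_i,2\chi\mu_l\}^q\le(2\chi\mu_l)^{q-1}\sum_i\Lambda_i=(2\chi)^{q-1}M_l\mu_l^q .
\]
By~\eqref{eq:mean}, the minima therefore form a vector of norm at most $(2\chi)^{1/\gamma}N(g)\le2e^{2\theta/\gamma}N(g)$. Adding the three norms proves the lemma.
\end{proof}

\subsection{Rounding for Large $q$}

For $q>L$, the term $qP/\theta$ in Lemma~\ref{lem:round} is too large. As in~\cite{IKPS}, we then round with the makespan guarantee of~\cite{IKKP}. We include a short proof of that guarantee for completeness.

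\begin{lemma}[\cite{IKKP}]\label{lem:makespan}
Consider $M$ identical machines, and jobs with loads $y_j(k)\le1$ and $\sum_jy_j(k)\le M$ for all $k$. A deterministic online algorithm keeps all machine loads at $O(L/\ln L)$.
\end{lemma}
\begin{proof}
Let $b=\sqrt L$, let $\mu(k)\le1$ be the current average load, and put $\phi_i=\sum_kb^{\Lambda_i(k)}e^{-2b\mu(k)}$. We maintain $\sum_i\phi_i\le Md$, so at least $M/2$ machines have $\phi_i\le2d$. Suppose that job $j$ goes to a uniformly random one of these. In expectation, $\sum_ib^{\Lambda_i(k)}$ grows by a factor of at most $1+\frac2M(b^{y_j(k)}-1)\le e^{2by_j(k)/M}$. So one of these machines preserves the invariant, and we pick it. Since it had $\phi_i\le2d$, its new loads are at most $1+(\ln(2d)+2b)/\ln b$.
\end{proof}

\begin{lemma}\label{lem:large}
If $q\ge L$, a deterministic online algorithm finds a schedule of cost $O(L/\ln L)\cdot(N(g)+P(g))$.
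\end{lemma}
\begin{proof}
Label a job $j$ of group $l$ with the least integer power of two $t_j\ge\max_k\max\{y_j(k),\mu_l(k)\}$, where the averages count the jobs up to and including $j$. The jobs of one group with label $t$, scaled by $1/t$, satisfy the hypotheses of Lemma~\ref{lem:makespan}. Indeed, the volume condition follows from the label of the last such job. Run a separate copy of that algorithm for each group and label.

Let $T_i$ be the largest label on machine $i$, or $0$ if $i$ is empty. Summing a geometric series, all loads of $i$ are $O(L/\ln L)\,T_i$. If $i$ is in group $l$, then in terms of the final averages,
\[
(T_i/2)^q\le\sum_k\Big(\mu_l(k)^q+\sum_{j\text{ on }i}y_j(k)^q\Big).
\]
By~\eqref{eq:mean}, the sum of this over all $i$ is at most $d\,(N(g)^q+P(g)^q)$. The lemma follows since $d^{1/q}\le e$.
\end{proof}

\section{Vector Scheduling: The Competitive Ratio}\label{sec:upper}

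We now prove the first part of Theorem~\ref{thm:main}. If $\gamma\le\ln L$, then $\rho=\Theta(\gamma L/\ln L)$, and Lemmas~\ref{lem:case1} and~\ref{lem:case2} apply. If $\gamma>\ln L$, then $\rho=\min\{L/w,d^{1/(2\gamma)}\}$, and Lemma~\ref{lem:case3} applies. All schedules below are found deterministically and online.

\begin{lemma}\label{lem:case1}
If $q\ge\sqrt L$, we can achieve cost $O(L/\ln L)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:trade} with $\lambda=q$ gives $N(g)=O(1+L/q)$ and $P(g)\le e(16L)^{1/q}=O(1)$. If $q\ge L$, apply Lemma~\ref{lem:large}. Otherwise apply Lemma~\ref{lem:round} with $\delta=1$ and $\theta=\frac18\ln L$. The cost is then $O(L^{1/4}\sqrt L+L/\ln L)$.
\end{proof}

For smaller $q$, the load-dependent cost from Lemma~\ref{lem:trade} is already of order $\rho$, so we cannot afford a large $\theta$. But a large $\theta$ is needed only for large jobs, and these can be moved to the groups $f(j)$ at a modest price.

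\begin{lemma}\label{lem:case2}
If $q\le\sqrt L$ and $\gamma\le\ln L$, we can achieve cost $O(\gamma L/\ln L)$.
\end{lemma}
\begin{proof}
Let $\tau=(\ln L)/\gamma\in[1,\ln L]$. The target is $O(L/\tau)$, and $L^{1/q}=Le^{-\tau}$. Lemma~\ref{lem:trade} with $\lambda=\tau/4$ gives
\[
N(g)=O(L/\tau)\qquad\text{and}\qquad P(g)\le P_0:=16Le^{-3\tau/4}.
\]
We claim that $q\tau P_0=O(L/\tau)$, that is, $q\tau^2e^{-3\tau/4}=O(1)$. This is clear for $q\le4$. For $q>4$ we have $\tau\ge\frac34\ln L$, so the expression is at most $L^{1/2-9/16}\ln^2L=O(1)$.

Call job $j$ {\em small} if $\max_kp_j(k)\le\sigma_{g(j)}/\tau$, and {\em large} otherwise. We round the two classes with separate copies of the algorithm of Lemma~\ref{lem:round}, and add the costs.

A small job stays in group $g(j)$. With $\delta=1/\tau$ and $\theta=1$, the small jobs cost $O(N(g)+qP_0+L/\tau)=O(L/\tau)$.

A large job is sent to group $f(j)$, although the algorithm of Lemma~\ref{lem:trade} continues as if it had gone to $g(j)$. Since $\sigma_{f(j)}\ge\max_kp_j(k)>\sigma_{g(j)}/\tau$, the large jobs have job-dependent cost at most $\tau P_0$. By~\eqref{eq:f}, their load-dependent cost is at most $8$. With $\delta=1$ and $\theta=\tau/4$, they cost $O(e^{\tau/2}+q\tau P_0+L/\tau)$. This is $O(L/\tau)$ because $e^{\tau/2}\le\sqrt L$.
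\end{proof}

\begin{lemma}\label{lem:case3}
If $\gamma>\ln L$, we can achieve cost $O(R)$, where $R=\min\{L/w,\,d^{1/(2\gamma)}\}$.
\end{lemma}
\begin{proof}
Here $q\le2\le\gamma$ and $R\ge1$. We have $L/\gamma\le2e^{L/(2\gamma)}=2d^{1/(2\gamma)}$, and $L/\gamma\le L/w$ by~\eqref{eq:w}. So by Lemma~\ref{lem:round} with $\theta=\gamma$ and $\delta=1$, it suffices to find online an assignment $g'\le f$ with $N(g')+P(g')=O(R)$. Take $c_1,\dots,c_d$ from Lemma~\ref{lem:cap}.

If $R=d^{1/(2\gamma)}$, let $g'=\min\{f,c_{[d]}\}$. Then $P_k(g')\le P_k(c_k)=O(R)$ for all $k$. By~\eqref{eq:min} and~\eqref{eq:f}, $N(g')=O(1+d^{1/\gamma}/R)=O(R)$.

Now suppose that $R=L/w<d^{1/(2\gamma)}$. This forces $\gamma\le L$. Hence $\Gamma\le L$ and $e^w\le4L/\Gamma$. Simulate the algorithm of Lemma~\ref{lem:trade} with $\lambda=w/2$. Its assignment $g$ has $N(g)=O(R)$. Put $t=\Gamma+2\gamma\ln w$, and call dimension $k$ {\em overloaded} once $P_k(g)^q>8e^\lambda t$. Let $D_j$ be the set of overloaded dimensions after the simulation has handled job $j$, and let $D$ be the final set. Define
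\[
g'(j)=\min\{g(j),\,c_{D_j}(j)\}.
\]

By Lemma~\ref{lem:trade} and $L-\Gamma\le2\gamma\ln L$, we have $|D|\le4de^{-t}\le4R^{2\gamma}$. Since $g'\ge\min\{g,c_D\}$, it follows that $N(g')\le N(g)+N(c_D)=O(R)$.

Finally, fix $k$. The jobs with $k\in D_j$ contribute at most $P_k(c_k)^q$ to $P_k(g')^q$. The other jobs contribute at most
\[
8e^\lambda t\le8e^{w/2}\,\Gamma\,(1+2\ln w)\le32Le^{-w/2}(1+2\ln w)=O(R).
\]
So $P_k(g')=O(R)$.
\end{proof}

Within each copy of a rounding algorithm, the empty virtual machines of a group are interchangeable, so only their number needs to be stored. Hence the algorithms use polynomially many operations on real numbers per job and guess.

\section{Lower Bounds}\label{sec:lower}

We give two distributions on inputs. In both, $\opt\le2$ always holds, while every deterministic algorithm has expected cost $\Omega(R)$ for a parameter $R$. By Yao's principle, the randomized competitive ratio is then $\Omega(R)$.

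Jobs arrive in rounds. Round $t$ has an index $a_t$, uniformly random and independent of the other indices, which marks some of its jobs as {\em special}. The sizes in round $t$ depend only on $a_1,\dots,a_{t-1}$. Therefore {\em the placement of the jobs of round $t$ is independent of $a_t$}. All sizes not specified below are zero. There is one fast machine, and $\varphi$ denotes the expected fraction of all jobs that the algorithm places on it.

\subsection{The Case $q\ge2$}

The jobs are too numerous for the fast machine, so many special jobs must share a slow machine. We detect this with dimensions indexed by sets of jobs, an encoding used for identical machines in~\cite{CK,IKKP}.

\begin{lemma}\label{lem:lb1}
For $2\le q\le\infty$ and an integer $R\ge2$, the competitive ratio with $R^{10R}$ dimensions is at least $R/4$.
\end{lemma}
\begin{proof}
Take one fast machine of speed $R$ and $M=R^4$ slow machines of speed $1$. There are $n=MR$ rounds. Round $t$ has the jobs $(t,a)$ for $a\in[M]$. The index $a_t$ is uniform in $[M]$, and job $(t,a_t)$ is special. The dimensions are of two kinds.
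\begin{itemize}
\item Each round has a {\em volume} dimension, in which each of its jobs has size $M^{-1/q}$.
\item Each set $S$ of at most $R$ jobs from distinct rounds has a {\em collision} dimension. A job of $S$ has size $1$ there if all earlier jobs of $S$ are special.
\end{itemize}
There are at most $n+(nM+1)^R\le R^{10R}$ dimensions.

Offline, put the special jobs on the fast machine and every other job $(t,a)$ on slow machine $a$. In a volume dimension, the slow machines have norm at most $1$ and the fast machine has load at most $1$. In a collision dimension, at most $R$ special jobs and at most one other job have nonzero size. Hence $\opt\le2$.

For the algorithm, the load of the fast machine, averaged over the volume dimensions, has expectation $\varphi M^{1-1/q}/R\ge\varphi R$. Next let $Y\le n$ be the number of special jobs on slow machines. By independence, $\E[Y]=(1-\varphi)n$. Some slow machine holds a set $S$ of $\lceil Y/M\rceil\le R$ special jobs, and its load in the dimension of $S$ is at least $Y/M$. So the expected cost is at least $\max\{\varphi R,(1-\varphi)R\}\ge R/2$.
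\end{proof}

For $q\ge2$ we have $\rho\le2L/\ln L$. Taking $R=\lfloor L/(10\ln L)\rfloor$ proves the second part of Theorem~\ref{thm:main} in this range.

\subsection{The Case $1<q\le2$}

We couple two trees of dimensions, each in the style of the halving adversary of Azar, Naor, and Rom~\cite{ANR}. One tree penalizes the use of the fast machine, and the other penalizes the use of slow machines.

\begin{lemma}\label{lem:lb2}
Let $1<q\le2$, let $1\le T\le R$ be integers, and put $b=2\lceil R^q/T\rceil$. If
\[
d\ge b^R+2R^2\,2^T(2R)^{2\gamma},
\]
then the competitive ratio is at least $R/10$.
\end{lemma}
\begin{proof}
Let $A=Tb$, so that $R^q\le A\le4R^q$, and let $K=\lceil(AR^{1/q})^\gamma\rceil$. Since $\gamma(q+1/q)=2\gamma+q-1$, we have $K\le2R(2R)^{2\gamma}$. Take one fast machine of speed $A$ and $RK$ slow machines of speed $1$.

There are $R$ rounds, divided into $\lceil R/T\rceil$ {\em phases} of at most $T$ consecutive rounds. Round $t$ has the jobs $(t,a,x)$ for $a\in[b]$ and $x\in[K]$. The index $a_t$ is uniform in $[b]$, and the $K$ jobs $(t,a_t,x)$ are special. The dimensions are of two kinds.
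\begin{itemize}
\item Each $v\in[b]^R$ is a {\em volume} dimension. Job $(t,a,x)$ has size $A/K$ there if $(v_1,\dots,v_t)=(a_1,\dots,a_{t-1},a)$.
\item Each triple $(I,\pi,x)$, with $I$ a phase, $\pi\in\{0,1\}^I$, and $x\in[K]$, is a {\em parity} dimension. Job $(t,a,x)$ has size $1$ there if $t\in I$, $\pi_t\equiv a$, and $\pi_{t'}\not\equiv a_{t'}$ for all $t'<t$ in $I$. Congruences are modulo $2$.
\end{itemize}
There are at most $b^R+R\,2^TK\le d$ dimensions.

Offline, put the special jobs on distinct slow machines and all other jobs on the fast machine. Consider a volume dimension $v$. The non-special jobs of nonzero size belong to the first round with $v_t\ne a_t$. There are at most $K$ of them, so the fast machine has load at most $1$. The special jobs have norm at most $(RK)^{1/q}A/K\le1$. Now consider a parity dimension. At most $Tb=A$ jobs have nonzero size, so the fast machine again has load at most $1$. At most one of these jobs is special, since it must belong to the first round of the phase with $\pi_t\equiv a_t$. Hence $\opt\le2$.

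By independence, the algorithm puts $\varphi RK$ special jobs on the fast machine in expectation. Each adds load $1/K$ in the volume dimension $(a_1,\dots,a_R)$. So the expected cost is at least $\varphi R$.

Call a parity dimension {\em active} if $\pi_t\not\equiv a_t$ for all $t\in I$. There are $\lceil R/T\rceil K\le2RK/T$ active dimensions. Job $(t,a,x)$ has size $1$ in an active dimension exactly when $a\not\equiv a_t$. Since $b$ is even, this has probability $1/2$, independently of where the job is placed. Let $Y\le A$ be the maximum, over the active dimensions, of the number of jobs of size $1$ on slow machines. Then
\[
\E[Y]\ge\frac{(1-\varphi)RbK/2}{2RK/T}=\frac{(1-\varphi)A}4 .
\]
The cost is at least $Y^{1/q}\ge YA^{1/q-1}$, so its expectation is at least $(1-\varphi)R/4$. Finally, $\max\{\varphi R,(1-\varphi)R/4\}\ge R/5$.
\end{proof}

It remains to choose the parameters. We may assume $\rho\ge20$, as otherwise the bound is trivial. Let
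\[
R=\lfloor\rho/20\rfloor\qquad\text{and}\qquad T=\min\{R,\lfloor\Gamma/2\rfloor\}.
\]
Since $\Gamma\ge\gamma\ge2$, we have $T\ge1$ and $R/T\le\max\{1,4R/\Gamma\}\le e^w$. We check that each of the two terms in Lemma~\ref{lem:lb2} is at most $d/2$.

For the first term, $b\le4R^{q-1}e^w$ and $q-1\le2/\gamma$. Since $R\le L/(20w)$ and $R\le\gamma L/(20\ln L)$,
\[
R\ln b\le R\Big(3w+\frac{2\ln L}\gamma\Big)\le\frac L4 .
\]
Thus $b^R\le d^{1/4}\le d/2$.

For the second term, $2R\le\frac1{10}\min\{L,d^{1/(2\gamma)}\}$. Therefore
\[
2\gamma\ln(2R)\le\min\{2\gamma\ln L,\,L\}-\gamma\le L-\Gamma .
\]
Also $2^T\le e^{\Gamma/2}$, and $4R^2\le L^2\le e^{\Gamma/2}$ for large $d$ by~\eqref{eq:w}. Multiplying these bounds gives $4R^2\,2^T(2R)^{2\gamma}\le d$.

So Lemma~\ref{lem:lb2} applies, and the competitive ratio is at least $R/10=\Omega(\rho)$. This completes the proof of Theorem~\ref{thm:main}.

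\end{document}
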